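\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\bu{{\bf u}}
\def\bq{{\bf q}}
\def\bd{{\bf d}}
\def\bV{{\bf V}}
\def\bw{{\bf w}}
\def\bff{{\bf f}}
\def\bD{{\bf D}}
\def\er{{\bf e}_r}
\def\bpsi{\boldsymbol\psi}
\def\cH{{\cal H}}
\def\cR{{\cal R}}
\def\cV{{\cal V}}
\def\cQ{{\cal Q}}
\def\cG{{\cal G}}
\def\eps{\varepsilon}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A short existence proof for a fluid-multi-layered-structure interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider 2D incompressible Navier-Stokes flow, driven by dynamic pressure data, in a channel with a two-layered elastic wall. The thin layer obeys the 1D wave equation and the thick layer obeys the equations of 2D linear elasticity, so the moving fluid domain need not be Lipschitz. Muha and \v{C}ani\'c proved that this problem has a weak solution, satisfying an energy inequality, until the channel closes. We give a short, self-contained proof of their theorem. The velocity is defined on a fixed half-strip, and its vertical derivative is penalized above the wall. The approximate problem is a system of ordinary differential equations in a fixed Galerkin basis, and the solution is obtained from it by a single passage to the limit. Strong convergence follows from Rellich's theorem applied at fixed times. The proof uses no time discretization, decoupling, regularization of the interface, fractional Sobolev space, Aubin-Lions type lemma, or continuation of weak solutions.
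\end{abstract}

\section{Introduction}

\subsection{Problem definition}
We study the fluid-structure interaction (FSI) problem of Muha and \v{C}ani\'c \cite{MC14}, with their normalization: the physical constants equal one and the external pressure is zero. Put $I=(0,1)$ and $\Sigma=I\times(0,\infty)$, with coordinates $(z,r)$ and $\er=(0,1)$. For a positive function $g\in C[0,1]$ let
$$\Omega_g=\{(z,r)\in\Sigma:\ r<g(z)\}.$$
The vertical displacement of the wall is $\eta(t,z)$, and we always write $h=1+\eta$. The fluid fills $\Omega_{h(t)}$. The rigid part of its boundary consists of $\Gamma_{in}=\{0\}\times I$, $\Gamma_{out}=\{1\}\times I$ and $\Gamma_b=I\times\{0\}$. The thick layer has displacement $\bd$ and reference domain $\Omega_S=I\times(1,1+\ell)$, $\ell>0$. With $\bD$ denoting the symmetrized gradient, the bulk equations are
\begin{align}
&{\bf FLUID:}&&\partial_t\bu+(\bu\cdot\nabla)\bu=\nabla\cdot\boldsymbol\sigma,\quad \nabla\cdot\bu=0&&\text{in }\Omega_{h(t)},\label{NS}\\
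&{\bf THICK\ LAYER:}&&\partial_{tt}\bd=\nabla\cdot{\bf S}&&\text{in }\Omega_S,
\end{align}
where $\boldsymbol\sigma=-p{\bf I}+2\bD(\bu)$ and ${\bf S}=2\bD(\bd)+(\nabla\cdot\bd){\bf I}$. The thin layer enters through the {\bf kinematic and dynamic coupling conditions}
\begin{gather}
\bu(t,z,h(t,z))=\partial_t\eta(t,z)\,\er,\qquad \bd(t,z,1)=\eta(t,z)\,\er,\label{kin}\\
\partial_{tt}\eta-\partial_{zz}\eta=-\boldsymbol\sigma|_{r=h}\,(-\partial_z\eta,1)\cdot\er+{\bf S}|_{r=1}\,\er\cdot\er .
\end{gather}
The {\bf boundary conditions} are
\begin{equation}
\begin{gathered}
p+\tfrac12|\bu|^2=P_{in/out}(t),\ \ u_r=0\ \text{ on }\Gamma_{in/out},\qquad u_r=\partial_ru_z=0\ \text{ on }\Gamma_b,\\
\eta=0,\ \ \bd=0\ \text{ for }z\in\{0,1\},\qquad {\bf S}\er=0\ \text{ for }r=1+\ell .
\end{gathered}
\end{equation}
The {\bf initial values} of $\bu,\eta,\partial_t\eta,\bd,\partial_t\bd$ are $\bu_0,\eta_0,v_0,\bd_0,\bV_0$. Throughout the paper we assume
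\begin{equation}\label{data}
\begin{gathered}
\eta_0\in H^1_0(I),\qquad h_0:=1+\eta_0>0\ \text{ on }[0,1],\qquad P:=(P_{in},P_{out})\in L^2_{loc}([0,\infty))^2,\\
\bd_0\in H^1(\Omega_S)^2,\qquad \bd_0(\cdot,1)=\eta_0\er,\qquad \bd_0=0\ \text{ for }z\in\{0,1\},\\
U_0:=(\bu_0,v_0,\bV_0)\in L^2(\Omega_{h_0})^2\times L^2(I)\times L^2(\Omega_S)^2 .
\end{gathered}
\end{equation}
The Main Theorem of \cite{MC14} asserts that \eqref{NS}--\eqref{data} has a weak solution which satisfies an energy inequality and exists either for all time or until $\min h$ reaches zero. We give a new proof of this result, stated below as Theorem~\ref{main}.

\subsection{Motivation}
The model describes blood flow in an artery with a layered wall. Its energy estimate takes a few lines, but the existence proof is long, for three reasons: the domain is an unknown, the test functions depend on it, and the interface is only of class $H^1$. Our aim is to handle these difficulties with the tools used for the Navier-Stokes equations on a fixed domain.

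If the fluid velocity is continued above the wall by $\partial_t\eta\,\er$, the no-slip condition says that it has no jump across the wall, and its vertical derivative vanishes above the wall. We therefore work with divergence-free $H^1_{loc}$ fields on all of $\Sigma$ which equal the wall velocity for large $r$, and we penalize $\partial_r\bu$ above the wall. This has three consequences.
\begin{enumerate}
\item The Galerkin basis does not move, so the coupled nonlinear approximate problem is an ordinary differential equation.
\item A test function whose vertical derivative vanishes from slightly below the wall upward does not see the penalty. The penalty parameter may thus grow with the dimension as fast as we like, and only one limit is needed.
\item Such a test function remains admissible for nearby times and nearby walls. This determines the limit velocity at every time, after which compactness is a question about one time at a time.
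\end{enumerate}

\subsection{Literature review}
Weak solutions for an incompressible fluid bounded by a damped plate were constructed by Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG}. Grandmont \cite{G} removed the damping, and Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR} treated Koiter shells. In this approach one solves a linearized problem on a prescribed, regularized domain, restores the coupling by a fixed point theorem, and then removes the regularization. Casanova, Grandmont and Hillairet \cite{CGH} allowed contact for a 2D fluid and a beam; their compactness argument uses the Lipschitz regularity provided by bending stiffness.

A second approach, due to Muha and \v{C}ani\'c \cite{MC13}, is based on time discretization and operator splitting in Arbitrary Lagrangian-Eulerian (ALE) coordinates. The proof in \cite{MC14} combines it with a fractional trace theorem for H\"older subgraphs \cite{M}, Simon's compactness criterion, and a continuation argument. Multi-layered walls were later studied by Liu, Liu and Yu \cite{LLY}, with Navier slip, and by M\^indril\u{a} and Roy \cite{MR}, in three dimensions with a fourth-order thin layer, by decoupling and a Galerkin method. Extensions of the Aubin-Lions lemma designed for moving domains can be found in \cite{Mo,MC19,MS}.

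Several of our ingredients are borrowed. The vertical extension of the velocity, the dilation \eqref{dil}, the skew-symmetric form of the convective term and Korn's equality go back to \cite{CDEG}; see also \cite{G,MC14}. The spaces on a fixed container in \cite{CGH} are the closest relatives of ours. Penalization on a fixed larger domain was used by Fujita and Sauer \cite{FS} for prescribed motion, by San Mart\'in, Starovoitov and Tucsnak \cite{SST} for rigid bodies, and in \cite{MMNRT} for a compressible fluid and a shell. Our penalty is a one-directional analogue of the large viscosity in \cite{SST}. Finally, the strategy of proving weak convergence at every time, and then using the times at which the dissipation stays bounded, is that of Leray \cite{Le}; Rossi and Savar\'e \cite{RS} developed an abstract theory of such compactness in measure. What we add is the scheme \eqref{ode} and the observation that it lets these classical ideas prove the whole theorem.

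No result of the papers above is used in the proof. Besides basic functional analysis we use the theorems of Carath\'eodory (local existence for ODEs), Arzel\`a-Ascoli and Weierstrass. On \emph{fixed Lipschitz} domains $O$ we use the inequalities of Poincar\'e, Sobolev and Korn, and the compactness of $H^1(O)\to L^2(O)$ and $H^1(O)\to L^2(\partial O)$, to which we refer as Rellich's theorem.

\section{The energy of the coupled problem}
Introduce the forms
\begin{gather*}
a_S(\bd,\bpsi)=\int_{\Omega_S}2\bD(\bd):\bD(\bpsi)+(\nabla\cdot\bd)(\nabla\cdot\bpsi),\qquad
\langle F(t),\bq\rangle=P_{in}(t)\int_{\Gamma_{in}}q_z-P_{out}(t)\int_{\Gamma_{out}}q_z,\\
b_h(\bu,\bq)=\frac12\int_{\Omega_h}(\bu\cdot\nabla)\bu\cdot\bq-\frac12\int_{\Omega_h}(\bu\cdot\nabla)\bq\cdot\bu .
\end{gather*}
As in \cite[Section 2]{MC14}, the energy and the dissipation are
\begin{equation}\label{ED}
\begin{aligned}
E(t)&=\frac12\Big(\|\bu\|^2_{L^2(\Omega_{h(t)})}+\|\partial_t\eta\|^2_{L^2(I)}+\|\partial_t\bd\|^2_{L^2(\Omega_S)}+\|\partial_z\eta\|^2_{L^2(I)}+a_S(\bd,\bd)\Big),\\
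D(t)&=\|\bD(\bu)\|^2_{L^2(\Omega_{h(t)})},
\end{aligned}
\end{equation}
and $E_0$ is the energy of the initial data.\footnote{In the arXiv version of \cite{MC14}, the weak formulations and the Main Theorem have $\bd$ in place of $\partial_t\bd$ in the inertial terms. The Main Theorem also writes $\Omega_F$ for the moving domain in $E(t)$ and calls $E_0$ the kinetic energy. We read these as misprints and follow Section 2 of that paper.}
Formally, multiplying the equations by the velocities gives $E'+2D=\langle F,\bu\rangle$. The cubic term on the interface produced by the motion of the domain cancels the one produced by convection. Our scheme will retain this cancellation, and will lead to
\begin{equation}\label{EE}
E(t)+\int_0^tD(s)\,ds\le E_0+C_*\big(\|P_{in}\|^2_{L^2(0,t)}+\|P_{out}\|^2_{L^2(0,t)}\big)
\end{equation}
with an absolute constant $C_*$.

\section{The ALE mapping and non-Lipschitz fluid domains}
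This section contains what we need to know about rough domains. We write $\chi_gf$ for the function on $\Sigma$ which equals $f$ on $\Omega_g$ and zero elsewhere. If $f,\partial_rf\in L^2(\Omega_g)$, then $f(z,\cdot)\in H^1(0,g(z))$ for a.e.\ $z$, so the trace $\gamma_gf(z)=f(z,g(z))$ is defined. Integration along vertical segments gives, for $f$ defined on $\Omega_g\cup\Omega_k$,
\begin{equation}\label{vert}
\|\gamma_gf-\gamma_kf\|^2_{L^2(I)}\le\|g-k\|_\infty\int_{\Omega_g\triangle\Omega_k}|\partial_rf|^2 .
\end{equation}
A hat denotes composition with the ALE mapping: $\hat f(x,y)=f(x,y\,h(x))$ for $y\in I$, where $x$ stands for $z$ or for $(t,z)$.

\begin{lemma}\label{calc}
Let $O=I$ or $O=(0,\tau)\times I$, let $h\in H^1(O)\cap C(\overline O)$ be positive on $\overline O$, and put $O_h=\{(x,r):x\in O,\ 0<r<h(x)\}$. Suppose that $f,\partial_rf\in L^2(O_h)$.
\begin{enumerate}
\item[(a)] $f\in W^{1,1}(O_h)$ if and only if $\hat f\in W^{1,1}(O\times I)$, and then
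\begin{equation}\label{chain}
\partial_y\hat f=h\,\widehat{\partial_rf},\qquad \nabla_x\hat f=\widehat{\nabla_xf}+y\,\nabla_xh\ \widehat{\partial_rf}.
\end{equation}
\item[(b)] If $f\in W^{1,1}(O_h)$ and $\gamma_hf=0$, then $\nabla(\chi_hf)=\chi_h\nabla f$ in $O\times(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For smooth $f$, \eqref{chain} is the chain rule. In general, mollify $f$ on compact subsets of $O_h$. The ALE mapping is a homeomorphism which changes measure by bounded factors, and $\nabla_xh,\partial_rf\in L^2$, so the right-hand sides of \eqref{chain} converge in $L^1_{loc}$ to integrable limits. The converse follows in the same way, since the inverse mapping has the same form with $1/h$ in place of $h$.

(b) Let $\zeta_\eps=\zeta((h-r)/\eps)$, where $\zeta$ is smooth, $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Then $\nabla(\zeta_\eps f)=\zeta_\eps\nabla f+f\nabla\zeta_\eps$ in $O\times(0,\infty)$. In the layer $h-2\eps<r<h$ we have $|f(x,r)|\le\sqrt{2\eps}\,\|\partial_rf(x,\cdot)\|_{L^2}$. Hence
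$$\|f\nabla\zeta_\eps\|_{L^1}\le C\sqrt\eps\,\big\|1+|\nabla_xh|\big\|_{L^2(O)}\|\partial_rf\|_{L^2(O_h)},$$
and we let $\eps\to0$.
\end{proof}

We call $h$ a \emph{wall} if $h-1\in H^1_0(I)$ and $h>0$ on $[0,1]$. It is a \emph{$K$-wall} if also $\|h\|_{H^1}\le K$ and $h\ge1/K$.

\begin{lemma}\label{ineq}
If $h$ is a $K$-wall, $f\in H^1(\Omega_h)$ and $v=v(z)\in L^2(I)$, then, with $C=C(K)$,
$$\|\gamma_hf\|_{L^2}\le C\|f\|_{H^1},\qquad\|vf\|_{L^2}\le C\|v\|_{L^2}\|f\|_{H^1},\qquad\|f\|_{L^4}\le C\|f\|_{L^2}^{1/4}\|f\|_{H^1}^{3/4}.$$
\end{lemma}

\begin{proof}
We follow the usual proof of Ladyzhenskaya's inequality. Let $\alpha(y)=\operatorname{ess\,sup}_z|\hat f|$ and $\beta(z)=\operatorname{ess\,sup}_y|\hat f|$. Then
$$\alpha\le\int_I\big(|\hat f|+|\partial_z\hat f|\big)dz,\qquad\beta^2\le\int_I\big(\hat f^2+2|\hat f\,\partial_y\hat f|\big)dy .$$
By \eqref{chain} and the Cauchy-Schwarz inequality, $\|\alpha\|_{L^2}\le C\|f\|_{H^1}$ and $\|\beta\|_{L^2}^2\le C\|f\|_{L^2}\|f\|_{H^1}$. Now use $|\gamma_hf|\le\beta$, $|v\hat f|\le|v(z)|\alpha(y)$ and $\hat f^4\le\alpha(y)^2\beta(z)^2$.
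\end{proof}

\begin{lemma}\label{rellich}
Let $h_n$ and $h$ be $K$-walls with $h_n\to h$ uniformly, and let $\|f_n\|_{H^1(\Omega_{h_n})}\le C$. Then there is $f\in H^1(\Omega_h)$ such that, along a subsequence,
$$\chi_{h_n}f_n\to\chi_hf,\qquad\gamma_{h_n}f_n\to\gamma_hf,\qquad\chi_{h_n}\nabla f_n\rightharpoonup\chi_h\nabla f\qquad\text{in }L^2 .$$
\end{lemma}

\begin{proof}
Pass to weak limits of $\chi_{h_n}f_n$ and $\chi_{h_n}\nabla f_n$. Both vanish above the graph of $h$, and below it the second is the gradient of the first. This defines $f$. If $g$ is smooth and $0<g<h$ on $[0,1]$, Rellich's theorem gives $f_n\to f$ in $L^2(\Omega_g)$ and $\gamma_gf_n\to\gamma_gf$ in $L^2(I)$. By the $L^4$ bound and \eqref{vert}, for large $n$,
$$\|f_n\|_{L^2(\Omega_{h_n}\setminus\Omega_g)}\le C\|h_n-g\|_\infty^{1/4},\qquad\|\gamma_{h_n}f_n-\gamma_gf_n\|_{L^2}\le C\|h_n-g\|_\infty^{1/2},$$
and likewise for $f$ and $h$. Let $g\to h$ uniformly.
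\end{proof}

\section{Weak solutions}

\subsection{Notation and function spaces}
Let $h$ be a wall. We use the spaces of \cite[Section 4.1]{MC14}, taking the explicit description of the fluid space given there as its definition:
\begin{align*}
\cV_F(h)&=\{\bu\in H^1(\Omega_h)^2:\ \nabla\cdot\bu=0,\ \gamma_hu_z=0,\ u_r=0\text{ on }\Gamma_{in}\cup\Gamma_b\cup\Gamma_{out}\},\\
\cV_S&=\{\bd\in H^1(\Omega_S)^2:\ d_z(\cdot,1)=0,\ \bd=0\text{ for }z\in\{0,1\}\}.
\end{align*}
Let $X$ be the space of triples $\Phi=(\bq,\psi,\bpsi)$ such that
\begin{gather*}
(\bq-\psi\er,\ \psi,\ \bpsi)\in H^1(\Sigma)^2\times H^1_0(I)\times\cV_S,\\
\nabla\cdot\bq=0\text{ in }\Sigma,\qquad q_r=0\text{ on }\partial\Sigma,\qquad\bpsi(\cdot,1)=\psi\er .
\end{gather*}
With the norm of the product in the first line, $X$ is a separable Hilbert space which does not depend on any wall. For positive $g\in C[0,1]$ put
$$X(g)=\{\Phi\in X:\ \bq=\psi\er\text{ in }\Sigma\setminus\Omega_g\}.$$
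By Lemma~\ref{calc}(b), applied to $\bq-\psi\er$, extension of $\bq$ by $\psi\er$ identifies $X(h)$ with the usual space of coupled test functions,
$$\{(\bq,\psi,\bpsi)\in\cV_F(h)\times H^1_0(I)\times\cV_S:\ \gamma_h\bq=\psi\er=\bpsi(\cdot,1)\}.$$
For $1<\lambda\le2$ define the dilation
\begin{equation}\label{dil}
\bq^\lambda(z,r)=\big(\lambda q_z(z,\lambda r),\,q_r(z,\lambda r)\big),\qquad\Phi^\lambda=(\bq^\lambda,\psi,\bpsi).
\end{equation}
It preserves the divergence constraint, is bounded on $X$ uniformly in $\lambda$, and maps $X(g)$ into $X(g/\lambda)$. Moreover, $\Phi^\lambda\to\Phi$ in $X$ as $\lambda\downarrow1$.

Velocities are also written as triples $U=(\bu,v,\bV)$. Set
$$\cH=L^2(\Sigma)^2\times L^2(I)\times L^2(\Omega_S)^2,\qquad\chi_hU=(\chi_h\bu,v,\bV),\qquad(U,\Phi)_h=(\chi_hU,\chi_h\Phi)_{\cH},$$
and let $\cH(h)$ be the closure of $\chi_hX(h)$ in $\cH$. The next lemma says that a velocity satisfying the no-slip condition is determined by its products with test functions.

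\begin{lemma}\label{dens}
If $\bu\in\cV_F(h)$, $\gamma_h\bu=v\er$ and $\bV\in L^2(\Omega_S)^2$, then $(\chi_h\bu,v,\bV)\in\cH(h)$.
\end{lemma}

\begin{proof}
Extend $\bu$ to $\Sigma$ by $v\er$. Then $u_z\in H^1(\Sigma)$ by Lemma~\ref{calc}(b), while $u_r$ is absolutely continuous on almost every vertical line, with $\partial_ru_r=-\partial_zu_z$ and $u_r(\cdot,0)=0$. These properties persist if we reflect $u_z,h$ evenly and $u_r,v$ oddly across $z=0$ and $z=1$. Convolve $\bu$ and $v$ in $z$ with an even mollifier of width $\eps$, obtaining $\bq_\eps$ and $\psi_\eps$. Then $\bq_\eps-\psi_\eps\er\in H^1(\Sigma)^2$ and $\nabla\cdot\bq_\eps=0$. Also $\psi_\eps\in H^1_0(I)$ and $(\bq_\eps)_r=0$ on $\partial\Sigma$, the conditions at $z=0,1$ being due to oddness. Choose $\bpsi_\eps\in\psi_\eps\er+C_c^\infty(\Omega_S)^2$ within $\eps$ of $\bV$ in $L^2$. By uniform continuity of $h$, the triple $\Phi_\eps=(\bq_\eps,\psi_\eps,\bpsi_\eps)$ lies in $X(\lambda_\eps h)$ for some $\lambda_\eps\downarrow1$. Hence $\Phi_\eps^{\lambda_\eps}\in X(h)$, and $\chi_h\Phi_\eps^{\lambda_\eps}\to(\chi_h\bu,v,\bV)$ in $\cH$.
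\end{proof}

\begin{lemma}[Korn's equality]\label{korn}
For $\bu,\bq\in\cV_F(h)$ we have $2\int_{\Omega_h}\bD(\bu):\bD(\bq)=\int_{\Omega_h}\nabla\bu:\nabla\bq$.
\end{lemma}

\begin{proof}
Write $\{f,k\}=\partial_rf\,\partial_zk-\partial_zf\,\partial_rk$. Since both fields are divergence-free, the difference of the integrands is $\{u_z,q_r\}+\{q_z,u_r\}$. By symmetry it is enough to treat the first term. By Lemma~\ref{calc}(b), the functions $f_\lambda(z,r)=(\chi_hu_z)(z,\lambda r)$ tend to $\chi_hu_z$ in $H^1(\Sigma)$ as $\lambda\downarrow1$. Let $\zeta$ be a smooth cutoff which equals one on $\Omega_{h/\lambda}$ and vanishes near and above the graph of $h$. Then $\zeta q_r\in H^1_0(\Sigma)$, so $\int_{\Omega_h}\{f_\lambda,q_r\}=\int_\Sigma\{f_\lambda,\zeta q_r\}=0$ by density of $C_c^\infty(\Sigma)$ in $H^1_0(\Sigma)$. Let $\lambda\downarrow1$.
\end{proof}

\subsection{Weak solutions on the moving domain}
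Let $0<T\le\infty$. Suppose that, for every finite $\tau\le T$,
\begin{equation}\label{reg}
(\eta,\bd)\in W^{1,\infty}\big(0,\tau;L^2(I)\times L^2(\Omega_S)^2\big)\cap L^\infty\big(0,\tau;H^1_0(I)\times\cV_S\big).
\end{equation}
Then $h$ is continuous. Assume that $h>0$ for $t<T$, and let $Q=\{(t,z,r):0<t<T,\ (z,r)\in\Omega_{h(t)}\}$. The test space $\cQ$ consists of all $\Phi=(\bq,\psi,\bpsi)\in L^\infty(0,T;X)$ with compact support in $[0,T)$ such that $\Phi(t)\in X(h(t))$ for a.e.\ $t$, the derivatives $\partial_t\psi$ and $\partial_t\bpsi$ are square integrable, and
\begin{equation}\label{dtq}
\partial_t\bq=\bff_0+\partial_t\eta\,\bff_1\ \text{ in }Q\qquad\text{for some }\bff_0,\bff_1\in L^2(Q)^2 .
\end{equation}
The term $\bff_1$ is allowed so that $\cQ$ contains the $C^1$-in-time test functions of \cite{MC14} whether time derivatives are taken in physical or in ALE coordinates.

By Lemma~\ref{calc}(b), applied to $\bq-\psi\er$ in space-time, \eqref{dtq} holds in all of $(0,T)\times\Sigma$ if we put $\bff_0=\partial_t\psi\,\er$ and $\bff_1=0$ outside $Q$. In particular $\Phi$ is continuous in time with values in $L^1_{loc}$, hence weakly continuous in $X$, and $\Phi(0)$ is defined.

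\begin{definition}\label{def}
A triple $(\bu,\eta,\bd)$ is a weak solution on $(0,T)$ if
\begin{enumerate}
\item[(i)] \eqref{reg} holds, $h>0$ for $t<T$, $\eta(0)=\eta_0$ and $\bd(0)=\bd_0$;
\item[(ii)] $\chi_h\bu\in L^\infty(0,\tau;L^2(\Sigma))$ and $\chi_h\nabla\bu\in L^2((0,\tau)\times\Sigma)$ for every finite $\tau\le T$;
\item[(iii)] $\bu(t)\in\cV_F(h(t))$ and \eqref{kin} holds for a.e.\ $t$;
\item[(iv)] for every $\Phi\in\cQ$,
\begin{equation}\label{weak}
\begin{aligned}
&\int_0^T\Big[-\int_{\Omega_h}\bu\cdot\partial_t\bq+b_h(\bu,\bq)+2\int_{\Omega_h}\bD(\bu):\bD(\bq)-\frac12\int_I(\partial_t\eta)^2\psi\Big]dt\\
&+\int_0^T\Big[\int_I(\partial_z\eta\,\partial_z\psi-\partial_t\eta\,\partial_t\psi)-\int_{\Omega_S}\partial_t\bd\cdot\partial_t\bpsi+a_S(\bd,\bpsi)\Big]dt\\
&=\int_0^T\langle F,\bq\rangle\,dt+(U_0,\Phi(0))_{h_0}.
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

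It is convenient to collect the forces in one functional. Given $\eta$, $\bd$ and $U=(\bu,v,\bV)$ at time $t$, let
\begin{equation}\label{R}
\begin{aligned}
\cR(t;\Phi)={}&\langle F(t),\bq\rangle+\frac12\int_Iv\,\gamma_h\bu\cdot\gamma_h\bq-b_h(\bu,\bq)\\
&-\int_{\Omega_h}\nabla\bu:\nabla\bq-\int_I\partial_z\eta\,\partial_z\psi-a_S(\bd,\bpsi).
\end{aligned}
\end{equation}
Under (i)--(iii), with $U=(\bu,\partial_t\eta,\partial_t\bd)$, Lemma~\ref{korn} shows that \eqref{weak} is the same as
\begin{equation}\label{weak2}
-\int_0^T(U,\partial_t\Phi)_{h(t)}\,dt=(U_0,\Phi(0))_{h_0}+\int_0^T\cR(t;\Phi(t))\,dt .
\end{equation}
If $h$ is a $K$-wall and $\|\chi_hU\|_{\cH}+\|\bd\|_{H^1}\le K$, then Lemma~\ref{ineq} gives
\begin{equation}\label{conv}
\|\bu\otimes\bu\|_{L^2(\Omega_h)}+\|(\bu\cdot\nabla)\bu\|_{L^{4/3}(\Omega_h)}\le C\big(1+\|\nabla\bu\|^{7/4}_{L^2(\Omega_h)}\big).
\end{equation}
For $\Phi\in X(h)$ the trace $\gamma_h\bq=\psi\er$ is bounded, and therefore
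\begin{equation}\label{Rbound}
|\cR(t;\Phi)|\le C\big(1+|P(t)|+\|\nabla\bu\|^{7/4}_{L^2(\Omega_h)}\big)\|\Phi\|_X,\qquad\Phi\in X(h),
\end{equation}
with $C=C(K)$. Lemma~\ref{ineq} also shows that $\partial_t\eta\,\bu$ is square integrable over $Q\cap\{t<\tau\}$ for $\tau<T$. Thus all the integrals in \eqref{weak} converge.

\subsection{Weak solutions on the reference domain}
The theorem of \cite{MC14} is also stated on $\Omega_F=I\times I$. Write $v=\partial_t\eta$, $\bw^\eta=yv\er$, $\nabla^\eta\hat\bu=\widehat{\nabla\bu}$, $\bD^\eta(\hat\bu)=\widehat{\bD(\bu)}$ and
$$b^\eta(\hat\bu,\hat\bq)=\frac12\int_{\Omega_F}h\Big[\big((\hat\bu-\bw^\eta)\cdot\nabla^\eta\big)\hat\bu\cdot\hat\bq-\big((\hat\bu-\bw^\eta)\cdot\nabla^\eta\big)\hat\bq\cdot\hat\bu\Big].$$

\begin{definition}\label{defALE}
The triple $(\hat\bu,\eta,\bd)$ is a weak solution on the reference domain if Definition~\ref{def} holds with two changes: condition \eqref{dtq} is replaced by $\partial_t\hat\bq\in L^2((0,T)\times\Omega_F)$, and the first line of \eqref{weak} is replaced by
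\begin{equation}\label{ALE}
\int_0^T\Big[-\int_{\Omega_F}h\,\hat\bu\cdot\partial_t\hat\bq+b^\eta(\hat\bu,\hat\bq)+2\int_{\Omega_F}h\,\bD^\eta(\hat\bu):\bD^\eta(\hat\bq)-\frac12\int_{\Omega_F}v\,\hat\bu\cdot\hat\bq\Big]dt .
\end{equation}
\end{definition}

Every solution in the sense of Definition~\ref{def} is a solution in this sense. Indeed, for the new test functions Lemma~\ref{calc}(a) gives $\widehat{\partial_t\bq}=\partial_t\hat\bq-yv\,\widehat{\partial_r\bq}$, so they belong to $\cQ$. For a.e.\ $t$ we have
\begin{align*}
-\int_{\Omega_h}\bu\cdot\partial_t\bq&=-\int_{\Omega_F}h\,\hat\bu\cdot\partial_t\hat\bq+\int_{\Omega_F}yv\,\hat\bu\cdot\partial_y\hat\bq,\\
b_h(\bu,\bq)&=b^\eta(\hat\bu,\hat\bq)+\frac12\int_{\Omega_F}yv\,(\partial_y\hat\bu\cdot\hat\bq-\hat\bu\cdot\partial_y\hat\bq),\\
-\frac12\int_Iv^2\psi&=-\frac12\int_{\Omega_F}v\,\partial_y(y\,\hat\bu\cdot\hat\bq).
\end{align*}
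These integrals converge because $v\hat\bu,v\hat\bq\in L^2(\Omega_F)$ by Lemma~\ref{ineq}. On adding the three identities the terms containing $yv$ cancel, and the first line of \eqref{weak} becomes \eqref{ALE}. From now on we work only with Definition~\ref{def}.

\section{Approximate solutions}
Let $\cG$ be the countable set of polynomials $g$ with rational coefficients such that $g>0$ on $[0,1]$ and $g(0),g(1)<1$. Choose a countable dense subset of each $X(g)$, $g\in\cG$, and enumerate the union of these subsets as $\Phi_1,\Phi_2,\dots$. Let
$$X_n=\operatorname{span}\{\Phi_1,\dots,\Phi_n\},$$
and choose a constant $M_n\ge1$ with $X_n\subset X(M_n)$.

We look for $U_n(t)=(\bu_n,v_n,\bV_n)(t)\in X_n$. It determines
$$\eta_n=\eta_0+\int_0^tv_n,\qquad\bd_n=\bd_0+\int_0^t\bV_n,\qquad h_n=1+\eta_n,$$
and hence the functional $\cR_n$ given by \eqref{R}. Notice that $\bd_n(\cdot,1)=\eta_n\er$. Since $(\cdot,\cdot)_{h_n}$ ignores the region above the wall, we make it positive definite by setting
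$$m_n(U,\Phi)=(U,\Phi)_{h_n(t)}+\frac1n(U,\Phi)_X .$$
{\bf The approximate problem} is: for all $\Phi\in X_n$,
\begin{equation}\label{ode}
\begin{gathered}
\frac d{dt}\,m_n(U_n,\Phi)+nM_n\int_{\Sigma\setminus\Omega_{h_n}}\partial_r\bu_n\cdot\partial_r\bq=\cR_n(t;\Phi),\\
m_n(U_n,\Phi)\big|_{t=0}=(U_0,\Phi)_{h_0}.
\end{gathered}
\end{equation}
Its energy $E_n$ and dissipation $G_n^2$ are
\begin{align*}
E_n&=\tfrac12\big(m_n(U_n,U_n)+\|\partial_z\eta_n\|_{L^2}^2+a_S(\bd_n,\bd_n)\big),\\
G_n^2&=\int_{\Omega_{h_n}}|\nabla\bu_n|^2+nM_n\int_{\Sigma\setminus\Omega_{h_n}}|\partial_r\bu_n|^2 .
\end{align*}

\begin{proposition}[Existence and uniform energy estimates]\label{approx}
Problem \eqref{ode} has a solution with $h_n>0$ on an interval $[0,T_n)$, where either $T_n=\infty$ or $\min h_n(t)\to0$ as $t\uparrow T_n$. With an absolute constant $C_*$, for all $t<T_n$,
\begin{gather}
E_n(t)+\frac12\int_0^tG_n^2\le E_0+C_*\int_0^t|P|^2,\label{En}\\
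\|\gamma_{h_n}\bu_n(t)-v_n(t)\er\|_{L^2(I)}\le G_n(t)/\sqrt n .\label{slip}
\end{gather}
\end{proposition}

\begin{proof}
Fix a basis of $X_n$. Let $c$ be the coordinate vector of $U_n$, let $Y=\int_0^tc$, and let $A=A(Y)$ be the positive definite matrix of $m_n$. Then \eqref{ode} is a first-order system for $(Y,Ac)$ on the open set where $\min h_n>0$. By \eqref{vert} and dominated convergence, its right-hand side is the sum of a continuous function of the unknowns and an $L^2_{loc}$ function of time. Carath\'eodory's theorem gives a solution, which we extend to a maximal interval $[0,T_n)$.

For fixed $\Phi,\tilde\Phi\in X_n$, the fundamental theorem of calculus on vertical lines gives
$$\frac d{dt}(\Phi,\tilde\Phi)_{h_n}=\int_Iv_n\,\gamma_{h_n}\bq\cdot\gamma_{h_n}\tilde\bq .$$
So $A$ is $C^1$ in time, $c$ is absolutely continuous, and
$$c\cdot(Ac)'=\frac12(c\cdot Ac)'+\frac12c\cdot A'c=\frac12\frac d{dt}m_n(U_n,U_n)+\frac12\int_Iv_n|\gamma_{h_n}\bu_n|^2 .$$
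The last term also occurs in $\cR_n(t;U_n)$, and $b_{h_n}(\bu_n,\bu_n)=0$. Multiplying the system by $c$ therefore gives
\begin{equation}\label{Eid}
E_n'+G_n^2=\langle F,\bu_n\rangle .
\end{equation}
Since $g(0),g(1)<1$ for $g\in\cG$, the component $(\bu_n)_z$ vanishes on $\{0,1\}\times(1,2)$. Since $\nabla\cdot\bu_n=0$, we have $|\nabla(\bu_n)_z|=|\partial_r\bu_n|$. The trace and Poincar\'e inequalities on the fixed rectangle $I\times(0,2)$ now yield
$$|\langle F,\bu_n\rangle|\le C|P|\,\|\partial_r\bu_n\|_{L^2(\Sigma)}\le C|P|\,G_n\le\tfrac12G_n^2+C_*|P|^2$$
with absolute constants. Taking $\Phi=U_n(0)$ in the initial condition and using the Cauchy-Schwarz inequality, we get $E_n(0)\le E_0$. Thus \eqref{Eid} implies \eqref{En}.

If $T_n<\infty$, then \eqref{En} bounds $c$ on $[0,T_n)$, so $Y$ has a limit at $T_n$ and $Ac$ is bounded. Maximality then forces $\min h_n(t)\to0$. Finally, $\bu_n=v_n\er$ for $r\ge M_n$, so \eqref{slip} follows from \eqref{vert} with $g=h_n$ and $k=\max(h_n,M_n)$.
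\end{proof}

\section{Convergence of approximate solutions}
If $T_n<\infty$, continue $\eta_n$ and $\bd_n$ as constants in time for $t\ge T_n$. By \eqref{En} and Korn's inequality on the rectangle $\Omega_S$, on each bounded time interval the pairs $(\eta_n,\bd_n)$ are uniformly bounded in $H^1_0(I)\times\cV_S$ and uniformly Lipschitz with values in $L^2$. By the Arzel\`a-Ascoli theorem a subsequence converges in $L^2$, locally uniformly in time. Using also $\|f\|_\infty^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ for $f\in H^1_0(I)$, we obtain
\begin{equation}\label{disp}
\begin{gathered}
\eta_n\to\eta\ \text{ locally uniformly on }[0,\infty)\times[0,1],\\
(\eta_n(t),\bd_n(t))\rightharpoonup(\eta(t),\bd(t))\ \text{ in }H^1_0(I)\times\cV_S\ \text{ for every }t\ge0 .
\end{gathered}
\end{equation}
The limit satisfies \eqref{reg}, takes the initial values $(\eta_0,\bd_0)$, and has $\bd(\cdot,1)=\eta\er$. We can already define the time of existence:
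\begin{equation}\label{T}
T=\sup\{\tau>0:\ h>0\text{ on }[0,\tau]\times[0,1]\}\in(0,\infty].
\end{equation}
Let $\tau<T$. For large $n$ we have $T_n>\tau$, since $\min h_n(T_n)=0$ when $T_n$ is finite. Moreover, the hypotheses of \eqref{conv} and \eqref{Rbound} hold on $[0,\tau]$ with one constant $K$. Below, $n$ is always this large, and constants may depend on $\tau$.

Put $W_n=\chi_{h_n}U_n$, which is bounded in $\cH$ uniformly on $[0,\tau]$. Let $\Pi_t$ be the orthogonal projection of $\cH$ onto $\cH(h(t))$. We say that $g\in\cG$ \emph{lies below the wall on} a compact interval $J\subset[0,T)$ if $g(z)<h(t,z)$ on $J\times[0,1]$. In that case, for each $\Phi_j\in X(g)$ and all large $n$, we have $\Phi_j\in X_n\cap X(h_n(t))$ on $J$. The penalty term vanishes, and
\begin{equation}\label{free}
\frac d{dt}\,m_n(U_n,\Phi_j)=\cR_n(t;\Phi_j)\quad\text{on }J .
\end{equation}
Furthermore, $\|U_n\|_X\le C\sqrt n$ by \eqref{En}, and $\chi_{h_n}\Phi_j\to\chi_h\Phi_j$ in $\cH$. Hence, for every $t<T$,
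\begin{equation}\label{mass}
m_n(U_n(t),\Phi_j)-(W_n(t),\chi_{h(t)}\Phi_j)_{\cH}\to0 .
\end{equation}

\begin{lemma}[Weak convergence at every time]\label{every}
There is a subsequence along which $\Pi_tW_n(t)$ converges weakly in $\cH$ for every $t\in[0,T)$. The limit $U(t)=(\bu,v,\bV)(t)$ satisfies $U(0)=\Pi_0\chi_{h_0}U_0$.
\end{lemma}

\begin{proof}
Consider the countably many triples $(J,g,\Phi_j)$ as in \eqref{free} for which $J$ has rational endpoints. For each of them the functions $m_n(U_n,\Phi_j)$ are bounded, and by \eqref{Rbound} and \eqref{En} their derivatives are bounded in $L^{8/7}(J)$. By the Arzel\`a-Ascoli theorem and a diagonal argument, along one subsequence they converge on $J$ for every triple.

Fix $t<T$. The $\Phi_j$ which occur in triples with $t\in J$ are dense in $X(h(t))$. Indeed, if $\Phi\in X(h(t))$ and $\lambda>1$, the Weierstrass theorem gives $g\in\cG$ with $h(t)/\lambda<g<h(t)$. Then $\Phi^\lambda\in X(g)$, and $g$ lies below the wall on some rational interval containing $t$. By \eqref{mass}, the bounded sequence $\Pi_tW_n(t)$ thus has convergent products with a dense subset of $\cH(h(t))$, so it converges weakly. The initial condition in \eqref{ode} identifies $U(0)$.
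\end{proof}

We keep this subsequence for the rest of the paper. Since $U(t)\in\cH(h(t))$, the field $\bu(t)$ vanishes outside $\Omega_{h(t)}$.

\subsection{Strong convergence of the velocities}

\begin{theorem}\label{strong}
For a.e.\ $t<T$ we have $\bu(t)\in\cV_F(h(t))$ and $\gamma_h\bu(t)=v(t)\er$. For every $\tau<T$, in $L^2(0,\tau;L^2)$,
$$\chi_{h_n}\bu_n\to\bu,\quad v_n\to v,\quad\gamma_{h_n}\bu_n\to v\er,\qquad\bV_n\rightharpoonup\bV,\quad\chi_{h_n}\nabla\bu_n\rightharpoonup\chi_h\nabla\bu .$$
In particular, $v=\partial_t\eta$ and $\bV=\partial_t\bd$.
\end{theorem}

\begin{proof}
{\bf Step 1: a fixed time.} Fix $t\le\tau$ and any subsequence along which $G_n(t)$ is bounded. By Lemma~\ref{rellich} and \eqref{slip}, a further subsequence of $W_n(t)$ converges, strongly in the first two components and weakly in the third, to a triple
$$W=(\chi_h\bu^*,v^*,\bV^*)\quad\text{with}\quad\bu^*\in\cV_F(h(t)),\quad\gamma_h\bu^*=v^*\er .$$
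Here the divergence constraint and the condition on the rigid boundary pass to the limit by weak convergence in $H^1(\Omega_g)$ for smooth $g<h(t)$. Lemma~\ref{dens} gives $W\in\cH(h(t))$, so $W=\Pi_tW=U(t)$ by Lemma~\ref{every}. The limit does not depend on the further subsequence. Hence $W_n(t)\to U(t)$, in the above sense, along \emph{every} subsequence on which $G_n(t)$ is bounded.

{\bf Step 2: integration in time.} By Fatou's lemma and \eqref{En}, $G(t):=\liminf G_n(t)$ is finite for a.e.\ $t$. At these times Step~1 gives the first assertion. It also shows that $U(t)$ is the weak limit of $W_{n_k(t)}(t)$, where $n_k(t)$ is the least $n\ge k$ with $G_n(t)\le G(t)+1$. Thus $U$ is measurable. Given ${\bf Z}\in L^\infty(0,\tau;L^2(\Omega_S)^2)$, put
$$e_n(t)=\|\chi_{h_n}\bu_n-\bu\|_{L^2(\Sigma)}^2+\|v_n-v\|_{L^2(I)}^2+\big|(\bV_n-\bV,{\bf Z})_{L^2(\Omega_S)}\big| .$$
These functions are uniformly bounded. For each $L>0$, Step~1 shows that $e_n{\bf 1}_{\{G_n\le L\}}\to0$ at every $t$. By dominated convergence and Chebyshev's inequality,
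$$\limsup_{n\to\infty}\int_0^\tau e_n\,dt\le C\limsup_{n\to\infty}\big|\{t\le\tau:\ G_n(t)>L\}\big|\le\frac C{L^2}.$$
Letting $L\to\infty$ proves the convergence of $\chi_{h_n}\bu_n$, $v_n$ and $\bV_n$. That of the traces follows from \eqref{slip} and \eqref{En}. Finally, $\chi_{h_n}\nabla\bu_n$ is bounded in $L^2$. Since $h_n\to h$ uniformly, testing with smooth functions supported on either side of the graph of $h$ shows that its only weak limit point is $\chi_h\nabla\bu$.
\end{proof}

\section{The limiting problem and weak solution}
For every $t<T$, Lemma~\ref{every} gives $\|U(t)\|_{\cH}\le\liminf\|W_n(t)\|_{\cH}$. Together with \eqref{disp}, Theorem~\ref{strong} and weak lower semicontinuity, this turns \eqref{En} into
\begin{equation}\label{Elim}
E(t)+\frac12\int_0^t\int_{\Omega_h}|\nabla\bu|^2\le E_0+C_*\int_0^t|P|^2,\qquad0\le t<T,
\end{equation}
where the velocities at time $t$ are represented by $U(t)$. Conditions (i)--(iii) of Definition~\ref{def} are now verified, and only \eqref{weak2} remains.

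\subsection{Reduction to time-independent test functions}

\begin{lemma}\label{reduce}
Suppose that
\begin{equation}\label{frozen}
(U(t_2),\Phi)_{h(t_2)}-(U(t_1),\Phi)_{h(t_1)}=\int_{t_1}^{t_2}\cR(t;\Phi)\,dt
\end{equation}
whenever $g\in\cG$ lies below the wall on $[t_1,t_2]$ and $\Phi\in X(g)$. Then \eqref{weak2} holds for all $\Phi\in\cQ$.
\end{lemma}

\begin{proof}
Let $\Phi\in\cQ$ be supported in $[0,\tau)$, $\tau<T$, and extend it by zero to later times. Fix $\lambda\in(1,2]$, take a mollifier $\rho_\eps\in C_c^\infty(0,\eps)$, and put
$$\Phi^{\lambda,\eps}(t)=\int_0^\tau\rho_\eps(s-t)\,\Phi^\lambda(s)\,ds,\qquad t\ge0 .$$
For small $\eps$, uniform continuity of $h$ gives
\begin{equation}\label{margin}
h(s,z)/\lambda<h(t,z)/\sqrt\lambda\qquad\text{for }s,t\in[0,\tau],\ |s-t|\le\eps,\ z\in[0,1].
\end{equation}
So for a.e.\ $s$ we have $\Phi^\lambda(s)\in X(g)$ for some $g\in\cG$ lying below the wall on $[\max(0,s-\eps),s]$. On this interval, by \eqref{frozen}, the function $t\mapsto(U(t),\Phi^\lambda(s))_{h(t)}$ is absolutely continuous with derivative $\cR(t;\Phi^\lambda(s))$. Multiply by $\rho_\eps(s-t)$, integrate by parts in $t$ using the value of $U(0)$ from Lemma~\ref{every}, and integrate in $s$. The result is \eqref{weak2} for $\Phi^{\lambda,\eps}$.

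Now let $\eps\to0$ and then $\lambda\downarrow1$. We have $\Phi^{\lambda,\eps}\to\Phi^\lambda\to\Phi$ in $L^8(0,\tau;X)$, and all these functions take values in $X(h(t))$. The term with $\cR$ therefore converges by \eqref{Rbound}. The initial term converges because $\Phi$ is weakly continuous in $X$. The time derivatives of the two structure components converge in $L^2$.

It remains to treat $\int_Q\bu\cdot\partial_t\bq^{\lambda,\eps}$. Since $v=\partial_t\eta$ does not depend on $r$, \eqref{dtq} gives $\partial_t\bq^\lambda=\bff_0^\lambda+v\bff_1^\lambda$ in $(0,T)\times\Sigma$, and $\partial_t\bq^{\lambda,\eps}$ is the mollification of this sum in time. The mollifications of $\bff_0^\lambda$ converge in $L^2(Q)$. Those of $v\bff_1^\lambda$ converge in $L^2_{t,r}(L^1_z)$, and by \eqref{margin} they vanish for $r>h/\sqrt\lambda$. Against them we may replace $\bu$ by $\zeta\bu$, where the smooth cutoff $\zeta$ equals one for $r\le h/\sqrt\lambda$ and vanishes near and above the graph of $h$. Since $\zeta\bu\in L^2(0,\tau;H^1(\Sigma))\subset L^2_{t,r}(L^\infty_z)$, we get
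$$\lim_{\eps\to0}\int_Q\bu\cdot\partial_t\bq^{\lambda,\eps}=\int_Q\big(\bu\cdot\bff_0^\lambda+v\bu\cdot\bff_1^\lambda\big).$$
As $\lambda\downarrow1$ this tends to $\int_Q\bu\cdot\partial_t\bq$, because $\bff_i^\lambda\to\bff_i$ in $L^2(Q)$ and $v\bu\in L^2(Q\cap\{t<\tau\})$.
\end{proof}

\subsection{Passing to the limit}
We verify \eqref{frozen}. By \eqref{Rbound} both sides are continuous on $X(g)$, so we may take $\Phi=\Phi_j\in X(g)$. Integrate \eqref{free} over $[t_1,t_2]$. The left-hand side converges to that of \eqref{frozen} by \eqref{mass} and Lemma~\ref{every}.

On the right-hand side, the viscous and elastic terms converge by Theorem~\ref{strong} and \eqref{disp}. The interface term is $\frac12\iint v_n\,\psi\,\gamma_{h_n}\bu_n\cdot\er$. It tends to $\frac12\iint v^2\psi$, because $\psi$ is bounded and the other two factors converge strongly in $L^2$. For the convective term, Theorem~\ref{strong} gives
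$$\chi_{h_n}\bu_n\otimes\bu_n\to\chi_h\bu\otimes\bu,\qquad\chi_{h_n}(\bu_n\cdot\nabla)\bu_n\to\chi_h(\bu\cdot\nabla)\bu$$
in the sense of distributions. By \eqref{conv} and \eqref{En} these sequences are bounded, and hence converge weakly, in $L^{8/7}(t_1,t_2;L^2)$ and $L^{8/7}(t_1,t_2;L^{4/3})$ respectively. They are supported in a fixed rectangle, on which $\nabla\bq\in L^2$ and $\bq\in L^4$. Thus $\int b_{h_n}(\bu_n,\bq)\,dt\to\int b_h(\bu,\bq)\,dt$, and \eqref{frozen} is proved.

\begin{theorem}[Main Theorem]\label{main}
For any data satisfying \eqref{data} there exist $T\in(0,\infty]$ and a weak solution $(\bu,\eta,\bd)$ of \eqref{NS}--\eqref{data} on $(0,T)$, in the sense of Definition~\ref{def} and hence also of Definition~\ref{defALE}. It satisfies the energy inequality \eqref{EE}, with an absolute constant $C_*$, for every finite $t\in[0,T]$. Moreover,
$$\text{either}\quad T=\infty\qquad\text{or}\qquad\lim_{t\to T}\ \min_{z\in[0,1]}\big(1+\eta(t,z)\big)=0 .$$
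\end{theorem}

\begin{proof}
Take $T$ from \eqref{T}. The alternative holds because $\eta$ is continuous on $[0,\infty)\times[0,1]$. Conditions (i)--(iii) of Definition~\ref{def} were checked above, and (iv) follows from \eqref{frozen} and Lemma~\ref{reduce}. By Lemma~\ref{korn}, inequality \eqref{Elim} is \eqref{EE} for $t<T$. If $T<\infty$, let $U(T)$ be any weak limit point of $U(t)$ as $t\uparrow T$. Since $(\eta,\bd)$ is weakly continuous in $H^1$, lower semicontinuity gives \eqref{EE} at $t=T$ as well.
\end{proof}

\section{Conclusions}
We obtained the theorem of Muha and \v{C}ani\'c from one sequence of ordinary differential equations. The penalty on $\partial_r\bu$ does two jobs: it enforces the no-slip condition in the limit, and through incompressibility it bounds the work of the pressure independently of the shape of the channel. Because of the second property the displacement is constructed for all times at once, and $T$ is simply its first contact time. The low regularity of the interface is absorbed by the three elementary lemmas of Section~3. The thick layer adds almost nothing to the proof, since its velocity only has to converge weakly.

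The argument relies on the wall moving in a single direction, as it does in \cite{MC14}. It concerns existence only, and says nothing about the convergence of the kinematically coupled numerical scheme, which is a separate aim of that paper.

\begin{thebibliography}{99}
\bibitem{CGH} J.-J. Casanova, C. Grandmont, M. Hillairet. On an existence theory for a fluid-beam problem encompassing possible contacts. \emph{J. \'Ec. polytech. Math.} 8 (2021), 933--971.

\bibitem{CDEG} A. Chambolle, B. Desjardins, M. J. Esteban, C. Grandmont. Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. \emph{J. Math. Fluid Mech.} 7 (2005), 368--404.

\bibitem{FS} H. Fujita, N. Sauer. On existence of weak solutions of the Navier-Stokes equations in regions with moving boundaries. \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 17 (1970), 403--420.

\bibitem{G} C. Grandmont. Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate. \emph{SIAM J. Math. Anal.} 40 (2008), 716--737.

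\bibitem{LR} D. Lengeler, M. R\r{u}\v{z}i\v{c}ka. Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell. \emph{Arch. Ration. Mech. Anal.} 211 (2014), 205--255.

\bibitem{Le} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{LLY} W. Liu, Y. Liu, J. Yu. Existence of weak solutions to a generalized nonlinear multi-layered fluid-structure interaction problem with the Navier-slip boundary conditions. arXiv:2004.09276.

\bibitem{MMNRT} V. M\'acha, B. Muha, \v{S}. Ne\v{c}asov\'a, A. Roy, S. Trifunovi\'c. Existence of a weak solution to a nonlinear fluid-structure interaction problem with heat exchange. arXiv:2109.11096.

\bibitem{MR} C. M\^indril\u{a}, A. Roy. Multilayered fluid-structure interactions: existence of weak solutions for time-periodic and initial-value problems. arXiv:2501.06820.

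\bibitem{Mo} A. Moussa. Some variants of the classical Aubin-Lions Lemma. \emph{J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{M} B. Muha. A note on the trace theorem for domains which are locally subgraph of a H\"older continuous function. \emph{Netw. Heterog. Media} 9 (2014), 191--196.

\bibitem{MC13} B. Muha, S. \v{C}ani\'c. Existence of a weak solution to a nonlinear fluid-structure interaction problem modeling the flow of an incompressible, viscous fluid in a cylinder with deformable walls. \emph{Arch. Ration. Mech. Anal.} 207 (2013), 919--968.

\bibitem{MC14} B. Muha, S. \v{C}ani\'c. Existence of a solution to a fluid-multi-layered-structure interaction problem. \emph{J. Differential Equations} 256 (2014), 658--706. arXiv:1305.5310.

\bibitem{MC19} B. Muha, S. \v{C}ani\'c. A generalization of the Aubin-Lions-Simon compactness lemma for problems on moving domains. \emph{J. Differential Equations} 266 (2019), 8370--8418.

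\bibitem{MS} B. Muha, S. Schwarzacher. Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39 (2022), 1369--1412.

\bibitem{RS} R. Rossi, G. Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 2 (2003), 395--431.

\bibitem{SST} J. A. San Mart\'in, V. Starovoitov, M. Tucsnak. Global weak solutions for the two-dimensional motion of several rigid bodies in an incompressible viscous fluid. \emph{Arch. Ration. Mech. Anal.} 161 (2002), 113--147.
\end{thebibliography}
\end{document}
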